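\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem{theor}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{defin}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}

\def\End{{\rm End}}
\def\Res{{\rm Res}}
\def\bfZ{{\bf Z}}
\def\bfQ{{\bf Q}}
\def\calF{{\mathcal F}}
\def\Fmin{\overline{\calF}_{\rm min}}
\def\Floc{\calF_{\rm loc}}
\def\Fmax{\calF_{\rm max}}
\def\vac{|0\rangle}

\begin{document}

\title{The Extension Theorem for Non-Archimedean Vertex Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Extension Theorem for non-Archimedean vertex algebras is freed from torsion hypotheses. When translations are bounded, all extensions are classified, and sharp criteria for their uniqueness are given.
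\end{abstract}

\maketitle

\section{Introduction}

Vertex algebras, which go back to Borcherds [Bo], are usually built from a few generating fields. The existence theorem behind this practice is due to Frenkel, Kac, Radul and Wang [FKRW] and to Meurman and Primc [MP], and Mason [M] proved it over any commutative ring.

De Sole and Kac [DK, Theorem 1.5] gave it a stronger form, called the Extension Theorem. Let $\calF$ be a family of mutually local, translation covariant fields that generate a complex vector space $V$ from the vacuum. Let $\calF_{\rm min}$ be the space of fields obtained from $\calF$ by $n$-th products, and let $\Floc$ be the space of all translation covariant fields that are local with $\calF$. Then:
\begin{itemize}
\item[(A.1)] the fields from $\Floc$ are mutually local;
\item[(A.2)] the field-state map $fs:\Floc\to V$ is bijective;
\item[(A.3)] $\calF_{\rm min}=\Floc$.
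\end{itemize}

In [K], Kac, in joint work with Berkovich, defined vertex algebras on a Banach module $V$ over a commutative non-Archimedean Banach ring $K$. Locality there means that $(z-w)^N[a(z),b(w)]$ tends to zero in the operator norm. The Extension Theorem [K, Theorem 3.4.1] states that, in the absence of torsion, the closure $\Fmin$ of $\calF_{\rm min}$ is a vertex $K$-algebra structure on $V$. It does not say whether there are other structures, which states carry fields, or when the structure is {\it admissible}, i.e., has a bounded state-field correspondence.

The present paper answers these questions and determines what becomes of (A.1)--(A.3). Besides $\Fmin\subset\Floc$, we use the space $\Fmax\supset\Floc$ defined by {\it pointwise} locality, in which the above limit is taken on each vector separately. We say that translations are bounded if the divided powers $T^{(n)}$ of the translation operator are uniformly bounded. Over a field this is necessary for admissibility.

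Section 2 contains the required facts on fields. In Section 3 we first prove the following results over an arbitrary $K$.
\begin{itemize}
\item The Extension Theorem holds without torsion hypotheses, once $T$ is given with its divided powers. The state-field correspondences of all structures containing $\calF$ are restrictions of one closed operator $Y$ (Theorem \ref{theor-ext}).
\item If translations are bounded and $\calF$ generates a dense submodule, the domain of $Y$ has an explicit description and is closed under all products. The pointwise local structures are exactly its closed subalgebras that contain the generators and satisfy skewsymmetry (Theorem \ref{theor-class}).
\end{itemize}
We then take for $K$ a nontrivially valued field, of any characteristic.
\begin{itemize}
\item Let $\calF$ have fewer than $2^{\aleph_0}$ elements. Then $\Fmin$ is admissible if and only if translations are bounded and $\Fmin=\Fmax$. With bounded translations, a non-admissible algebra has at least $2^{\aleph_0}$ pointwise local extensions (Theorem \ref{theor-unique}).
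\item If $V$ is graded by continuous projections that separate points, and translations are bounded, then (A.1) holds in the pointwise sense, so $\Fmax$ is the largest extension (Theorem \ref{theor-largest}).
\item For any completion of a graded vertex algebra, the literal analogue $\Fmin=\Floc$ of (A.3) forces the norm of $Y$ on the states of weight $d$ to be at most $e^{o(d)}$ (Theorem \ref{theor-growth}).
\end{itemize}

Finally, the examples in \S\ref{subsec-exams} show that these statements are sharp. The bound $e^{o(d)}$ cannot be replaced by any particular subexponential sequence. Neither the boundedness of translations nor the restriction on the cardinality of $\calF$ can be dropped from the criterion. Without a grading there may be no largest extension. Uniqueness among the structures that are local in the operator norm is equivalent to admissibility in the commutative case (Corollary \ref{cor-comm}), but not in general. We do not know whether this weaker uniqueness alone implies the bound $e^{o(d)}$.

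Several of our tools are Banach versions of known ones. Translation covariance for divided powers is taken from [Bo] and [M], and the proof of injectivity of $fs$ is the argument of Goddard [G]. Locality on a vector, and its relation to skewsymmetry and associativity, come from the work of Bakalov and Kac on field algebras [BK, \S\S2--3]. Theorem \ref{theor-largest}(i) is an analogue of the transitivity theorem of Borchers [Br]. The $p$-adic vertex algebras of Franc and Mason [FM] have a bounded state-field correspondence by definition, so Theorem \ref{theor-unique} tells when generating fields produce such a correspondence.

\section{Pointwise locality of fields}

\subsection{Formal distributions and fields (see [K] for details)}

We fix a commutative non-Archimedean Banach ring $K$, normed so that integers have norm at most one [K, Remark 2.1.1]. For a Banach $K$-module $V$, the module $V[[z^{\pm1}]]$ consists of the series with bounded coefficients and carries the supremum norm. Its submodule $V((z))$ consists of the series whose coefficient at $z^n$ tends to zero as $n\to-\infty$, and $V[[z]]$ of those without negative powers. These constructions may be iterated. The divided powers of $\partial_z$ are denoted by $\partial_z^{(n)}$, and $i_{z,w}$ denotes expansion in nonnegative powers of $w$.

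A {\it field} is a bounded $K$-linear map $\varphi(z)=\sum_n\varphi_{(n)}z^{-n-1}:V\to V((z))$. The $n$-th product of two fields is
\begin{equation}\label{eq-prod}
(\varphi_{(n)}\psi)(w)=\Res_z\bigl(\varphi(z)\psi(w)i_{z,w}(z-w)^n-\psi(w)\varphi(z)i_{w,z}(z-w)^n\bigr).
\end{equation}
For series in $z$ and $w$, we write $f\sim g$ if $(z-w)^N(f-g)\to0$ as $N\to\infty$. This relation passes to limits, because multiplication by $z-w$ does not increase norms. Two fields are {\it mutually local} if $[\varphi(z),\psi(w)]\sim0$ in $\End(V)[[z^{\pm1},w^{\pm1}]]$.

Fix a vector $\vac\in V$. A field is {\it creative} if $\varphi(z)\vac\in V[[z]]$, and its {\it state} is $fs(\varphi)=\varphi_{(-1)}\vac$. For a family of fields $\calF$, let $\calF_{\rm min}$ be the smallest $K$-module of fields that contains $\calF$ and $I_V$ and is stable under $n$-th products, and let $\Fmin$ be its closure.

We use the following results of [K], none of which involves a torsion hypothesis.
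\begin{itemize}
\item[(K.1)] Multiplication by $z-w$ is an isometry of $V[[z^{\pm1}]]((w))$ (Lemma 2.3.1).
\item[(K.2)] If $f\sim0$ and $g_j=\Res_z(z-w)^jf$, then $f=\sum_{j\ge0}g_j(w)\partial_w^{(j)}\delta(z-w)$ and $\|(z-w)^Nf\|=\sup_{j\ge N}\|g_j\|$ (Lemmas 2.5.1 and 2.5.3).
\item[(K.3)] The product $\varphi_{(n)}\psi$ is a field of norm at most $\|\varphi\|\,\|\psi\|$. If $\varphi$ and $\psi$ are creative, it is creative with state $\varphi_{(n)}fs(\psi)$ (\S2.8).
\item[(K.4)] If the fields from $\calF$ are mutually local, so are those from $\Fmin$, and $\Fmin$ is stable under $n$-th products (Lemma 2.9.1).
\end{itemize}

The next lemma is immediate from (K.1).

\begin{lem}\label{lem-cancel}
Suppose that $f\sim g$, and that each of $f$ and $g$ lies in $V[[z^{\pm1}]]((w))$ or in $V[[w^{\pm1}]]((z))$. Then $\|f\|=\|g\|$. If both lie in the same module, then $f=g$.
\hfill$\square$
\end{lem}

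\subsection{Locality on a vector}

\begin{defin}
Fields $\varphi$ and $\psi$ are {\it local on} $v\in V$ if $[\varphi(z),\psi(w)]v\sim0$. They are {\it pointwise local} if they are local on every vector.
\end{defin}

It is enough to check pointwise locality on a dense set of vectors.

\begin{lem}\label{lem-point}
Let $\varphi$ and $\psi$ be pointwise local. Then, for each $v\in V$, one has $(\varphi_{(j)}\psi)(w)v\to0$ as $j\to+\infty$ and, for all $n\in\bfZ$,
\begin{multline}\label{eq-Borcherds}
\bigl(\varphi(z)\psi(w)i_{z,w}(z-w)^n-\psi(w)\varphi(z)i_{w,z}(z-w)^n\bigr)v\\
=\sum_{j\ge0}(\varphi_{(n+j)}\psi)(w)v\;\partial_w^{(j)}\delta(z-w).
\end{multline}
Moreover, $\|(z-w)^N[\varphi(z),\psi(w)]\|=\sup_{j\ge N}\|\varphi_{(j)}\psi\|$ for all $N\ge0$.
\end{lem}

\begin{proof}
For large $N$, the left hand side of \eqref{eq-Borcherds} multiplied by $(z-w)^N$ equals $(z-w)^{N+n}[\varphi(z),\psi(w)]v$. Hence (K.2) applies, and \eqref{eq-prod} identifies the coefficients $g_j$. The other two assertions follow from the norm formula in (K.2) for $n=0$.
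\end{proof}

From now on, $\varphi(z\pm w)$ stands for $\sum_{i\ge0}(\pm w)^i\partial_z^{(i)}\varphi(z)$. It maps $V((w))$ to $V[[z^{\pm1}]]((w))$ with norm at most $\|\varphi\|$.

\begin{lem}\label{lem-assoc}
For arbitrary fields $\varphi$, $\psi$ and every $v\in V$, one has
$$
\varphi(z-w)\psi(-w)v\ \sim\ \sum_{n\in\bfZ}(\varphi_{(n)}\psi)(-w)v\;z^{-n-1}.
$$
\end{lem}

\begin{proof}
The coefficient of $z^{-n-1}$ on the left is $\Res_t\,i_{t,w}(t+w)^n\varphi(t)\psi(-w)v$. By \eqref{eq-prod}, the same coefficient of the difference of the two sides is
$$
\Res_t\,i_{w,t}(t+w)^n\,\psi(-w)\varphi(t)v.
$$
Multiplying the difference by $(z-w)^N$ inserts the factor $t^N$ in this residue. Since $i_{w,t}(t+w)^n$ has no negative powers of $t$, the result has norm at most $\|\psi\|\sup_{j\ge N}\|\varphi_{(j)}v\|$, which tends to zero.
\end{proof}

\subsection{Translation covariance}

A {\it translation operator} on $(V,\vac)$ will mean one of the following:
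\begin{itemize}
\item[(T.1)] a bounded operator $T$ with $T\vac=0$, where $V$ is required to be torsion free as an abelian group;
\item[(T.2)] a sequence of bounded operators $T^{(n)}$, $n\ge0$, with $T^{(0)}=I_V$ and $T^{(n)}\vac=0$ for $n\ge1$, where $V$ is arbitrary.
\end{itemize}
The first case is that of [K], and a field is {\it covariant} there if $[T,\varphi(z)]=\partial_z\varphi(z)$. In the second case we put $e^{uT}=\sum_nT^{(n)}u^n$, a formal series whose coefficients need not be uniformly bounded. A field is then {\it covariant} if
\begin{equation}\label{eq-cov}
e^{uT}\varphi(z)=\varphi(z+u)e^{uT}.
\end{equation}
Over a field of characteristic zero, (T.1) is the special case $T^{(n)}=T^n/n!$ of (T.2). So we always work with (T.2) when $K$ is a field. We say that {\it translations are bounded} if (T.2) holds and $\sup_n\|T^{(n)}\|<\infty$.

\begin{lem}\label{lem-cov}
The creative covariant fields form a closed $K$-module, stable under $n$-th products. For such a field, $fs(\varphi)=0$ implies $\varphi(z)\vac=0$. In the case (T.2), one has $\varphi(z)\vac=e^{zT}fs(\varphi)$.
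\end{lem}

\begin{proof}
Closedness is clear, and products are creative by (K.3). In the case (T.1), products are covariant by [K, Corollary 2.8.5], and $n!\,\varphi_{(-n-1)}\vac=T^nfs(\varphi)$.

In the case (T.2), the last formula is obtained by applying \eqref{eq-cov} to $\vac$ and setting $z=0$. Moving $e^{uT}$ through \eqref{eq-prod} replaces $\varphi(z)$ and $\psi(w)$ by $\varphi(z+u)$ and $\psi(w+u)$. The substitution $(z,w)\mapsto(z+u,w+u)$ fixes both expansions of $(z-w)^n$, and $\Res_z$ is unchanged by $z\mapsto z+u$. Hence $\varphi_{(n)}\psi$ satisfies \eqref{eq-cov}.
\end{proof}

Suppose now that
\begin{equation}\label{eq-group}
\|T^{(n)}\|\le1\ \text{ for all }n,\qquad e^{zT}e^{wT}=e^{(z+w)T}.
\end{equation}
Then multiplication by $e^{wT}$ is an isometric automorphism of $V((w))$. It therefore acts on $V((w))[[z^{\pm1}]]$, where it preserves the relation $\sim$.

\begin{lem}\label{lem-vacuum}
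Assume \eqref{eq-group}. Creative covariant fields $\varphi$ and $\psi$ with states $x$ and $y$ are local on $\vac$ if and only if $\varphi(z)y=e^{zT}\psi(-z)x$.
\end{lem}

\begin{proof}
Put $f(t)=\varphi(t)y$ and $g(t)=\psi(-t)x$. By Lemma \ref{lem-cov} and \eqref{eq-cov}, the series $[\varphi(z),\psi(w)]\vac$ equals
$$
H=e^{wT}i_{z,w}f(z-w)-e^{zT}i_{w,z}g(z-w).
$$
It suffices to show that $\lim_N\|(z-w)^NH\|=\|f-e^{tT}g\|$ for all $f,g\in V((t))$. Both sides are Lipschitz in $(f,g)$, so we may assume that $f$ and $g$ have finitely many negative powers of $t$. For large $N$ we then have $(z-w)^NH=e^{wT}h(z-w)$, where $h=t^N(f-e^{tT}g)\in V[[t]]$. This series has norm at most $\|h\|$, and setting $w=0$ shows that equality holds.
\end{proof}

\subsection{Pointwise sums of fields}

In this subsection $K$ is a complete field with a nontrivial valuation. A Banach space has {\it type at most} $\kappa$, for an infinite cardinal $\kappa$, if it has a dense subspace of dimension at most $\kappa$.

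\begin{defin}
A sequence of fields $\varphi_k$ is {\it pointwise null} if $c\le\|\varphi_k\|\le1$ for some $c>0$, and $(\varphi_k)_{(n)}v\to0$ as $k\to\infty$ for all $n\in\bfZ$ and $v\in V$.
\end{defin}

For such a sequence and every $\lambda=(\lambda_k)\in\ell^\infty$, each coefficient of the series $\varphi_\lambda=\sum_k\lambda_k\varphi_k$ converges on each vector, by the ultrametric inequality. We call the elements $\varphi_\lambda\in\End(V)[[z^{\pm1}]]$ the {\it sums} of the sequence. The next lemma is proved by a gliding hump argument.

\begin{lem}\label{lem-linfty}
After passing to a subsequence, $\frac c2\|\lambda\|\le\|\varphi_\lambda\|\le\|\lambda\|$ for all $\lambda\in\ell^\infty$. Consequently, there is a set of $2^{\aleph_0}$ sums that meets every closed subspace of type at most $\kappa$ in at most $\kappa$ elements.
\end{lem}

\begin{proof}
The upper bound is clear. Fix $0<\theta_k<1$ with $\prod_k\theta_k\ge\frac12$. Discarding finitely many terms at each step, we find $n_k\in\bfZ$ and $v_k\ne0$ such that
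$$
\|(\varphi_k)_{(n_k)}v_k\|\ge\theta_k\|\varphi_k\|\,\|v_k\|,\qquad
\|(\varphi_l)_{(n_k)}v_k\|\le\tfrac14\|\varphi_l\|\,\|v_k\|\ \text{ for }l>k.
$$
Put $m_k=\max_{l\le k}\|\lambda_l\varphi_l\|$, $m_0=0$, $m=\sup_km_k$ and $M=\max\{\|\varphi_\lambda\|,m/4\}$. Applying $(\varphi_\lambda)_{(n_k)}$ to $v_k$ gives $\theta_k\|\lambda_k\varphi_k\|\le\max\{M,m_{k-1}\}$. Hence $\theta_km_k\le\max\{M,m_{k-1}\}$, and $\theta_1\cdots\theta_km_k\le M$ by induction. Thus $m/2\le M$, which yields $\|\varphi_\lambda\|\ge m/2\ge\frac c2\|\lambda\|$.

There are $2^{\aleph_0}$ infinite sets of positive integers with finite pairwise intersections, and their characteristic functions are orthonormal in $\ell^\infty$. The corresponding sums remain linearly independent when each is moved by less than $c/2$. Those lying in a given closed subspace can be moved in this way into any of its dense subspaces. This gives the second assertion.
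\end{proof}

\section{Extensions of vertex $K$-algebras}

\subsection{Extension Theorem}

Let $K$ again be arbitrary. We are given a Banach $K$-module $V$, a vector $\vac$, a translation operator, and a family of fields $\calF$. Let $V_\calF$ be the $K$-span of the vectors $a^1_{(n_1)}\cdots a^s_{(n_s)}\vac$ with $s\ge0$ and $a^i\in\calF$. Throughout this section we assume:
\begin{itemize}
\item[(E.1)] the fields from $\calF$ are creative;
\item[(E.2)] they are covariant;
\item[(E.3)] they are mutually local;
\item[(E.4)] either $V_\calF$ is dense in $V$, or $V$ is a torsion free $K$-module in which the vectors $v$ with $\lambda v\in V_\calF$ for some nonzero $\lambda\in K$ are dense.
\end{itemize}
Over a field, (E.4) just says that $V_\calF$ is dense.

\begin{defin}
A {\it vertex structure} (resp.\ {\it pointwise vertex structure}) is a closed $K$-module of creative covariant fields that contains $\calF$ and $I_V$, is stable under $n$-th products, and consists of mutually local (resp.\ pointwise local) fields.

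The module of creative covariant fields that are mutually local (resp.\ pointwise local) with every field from $\calF$ is denoted by $\Floc$ (resp.\ $\Fmax$).
\end{defin}

Under the torsion hypotheses of [K], a vertex structure is the same as a vertex $K$-algebra structure on $V$ with ${\rm Fld}(V)\supset\calF$, in the sense of [K, Definition 3.1.1]. We put
$$
V'=fs(\Fmin),\qquad D=fs(\Fmax).
$$

\begin{theor}\label{theor-ext}
The following is true:
\begin{itemize}
\item[(i)] $\Fmin$ is the smallest vertex structure, and $V_\calF\subset V'$;
\item[(ii)] $\Fmax$ is closed and contains every pointwise vertex structure, and $fs$ is injective on $\Fmax$; its inverse $x\mapsto Y(x,z)=x(z)$ is thus a closed operator with domain $D$, and $D$ is complete for the norm $\|x\|'=\|x(z)\|$;
\item[(iii)] the states $x,y$ of any pointwise vertex structure satisfy the $n$-th product identity $Y(x_{(n)}y,z)=x(z)_{(n)}y(z)$, the Borcherds identity \eqref{eq-Borcherds}, and
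\begin{equation}\label{eq-skewmodes}
y_{(n)}x=-\sum_{j\ge0}(-1)^{n+j}(x_{(n+j)}y)_{(-j-1)}\vac;
\end{equation}
\item[(iv)] $V_\calF$ is dense in $(V',\|\ \|')$.
\end{itemize}
\end{theor}

\begin{proof}
(i) This follows from (K.3), (K.4) and Lemma \ref{lem-cov}.

(ii) Only injectivity needs a proof. If $\varphi\in\Fmax$ has state zero, then $\varphi(z)\vac=0$ by Lemma \ref{lem-cov}. If $\varphi(z)v=0$ and $a\in\calF$, then $\varphi(z)a(w)v\sim0$, so $\varphi(z)a(w)v=0$ by Lemma \ref{lem-cancel}. Thus $\varphi$ vanishes on $V_\calF$, and $\varphi=0$ by (E.4).

(iii) The first identity follows from (ii) and (K.3), and the second is Lemma \ref{lem-point}. The third is the coefficient of $z^0w^{-1}$ in \eqref{eq-Borcherds} for $v=\vac$.

(iv) By (iii) and \eqref{eq-prod}, for $a,b,c\in V'$ one has
\begin{equation}\label{eq-iterate}
(a_{(n)}b)_{(m)}c=\sum_{j\ge0}(-1)^j\binom nj\bigl(a_{(n-j)}b_{(m+j)}c-(-1)^nb_{(m+n-j)}a_{(j)}c\bigr).
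\end{equation}
By mutual locality and Lemma \ref{lem-point}, this series converges for $\|\ \|'$. Let $U$ be the closure of $V_\calF$ in $(V',\|\ \|')$. Then the fields from $\Fmin$ whose coefficients preserve $U$ are stable under $n$-th products, and they include $\calF$. Hence $U$ contains $fs(\calF_{\rm min})$, and $U=V'$.
\end{proof}

\begin{rem}
Part (i) contains [K, Theorem 3.4.1]. If $V_\calF=V$, parts (i) and (ii) give (A.1)--(A.3). In the presence of torsion a single operator $T$ is not enough: in characteristic $p$, the field $z^pI_V$ is creative, satisfies $[T,\varphi]=\partial_z\varphi$, is local with every field, and has state zero.
\end{rem}

\subsection{Classification of the extensions}

In this subsection we assume that translations are bounded and $V_\calF$ is dense in $V$. We say that states $x,y\in D$ {\it commute} if they satisfy skewsymmetry:
$$
x(z)y=e^{zT}y(-z)x.
$$
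A subset of $D$ is {\it commuting} if any two of its elements, equal or not, commute.

\begin{theor}\label{theor-class}
Under these assumptions, the following is true:
\begin{itemize}
\item[(i)] a vector $x$ lies in $D$ if and only if there is a constant $C$ with $\|b(z)x\|\le C\|b\|$ for all $b\in V_\calF$; in this case $x$ commutes with all elements of $V'$;
\item[(ii)] if $x_k\in D$ converge to $x$ in $V$ and $\sup_k\|x_k\|'<\infty$, then $x\in D$ and $x_k(z)v\to x(z)v$ for every $v\in V$;
\item[(iii)] the products $x_{(n)}y$ map $D\times D$ to $D$ and are bounded for $\|\ \|'$ uniformly in $n$, and $x(z-w)y(-w)v\sim Y(x(z)y,-w)v$ for every $v\in V$;
\item[(iv)] the fields $x(z),y(z)\in\Fmax$ are pointwise local if and only if $x$ and $y$ commute, and then $x(z)_{(n)}y(z)=Y(x_{(n)}y,z)$; they are mutually local if and only if, in addition, $\|x_{(n)}y\|'\to0$ as $n\to+\infty$;
\item[(v)] $fs$ identifies the pointwise vertex structures with the closed commuting subalgebras of $(D,\|\ \|')$ that contain $V'$, and every commuting subset of $D$ lies in such a subalgebra.
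\end{itemize}
\end{theor}

In the language of [BK], part (iii) says that $D$ is a non-Archimedean field algebra.

\begin{proof}
For $b\in V'$ one has $e^{uT}e^{zT}b=b(z+u)\vac=e^{(z+u)T}b$. By density, $T^{(m)}T^{(n)}=\binom{m+n}nT^{(m+n)}$. Passing to the equivalent norm $\sup_n\|T^{(n)}v\|$, we may therefore assume \eqref{eq-group}. For $x\in V$ and $b\in V'$, put
$$
R_x(z)b=e^{zT}b(-z)x\in V((z)).
$$
Then $\|R_x(z)b\|=\|b(z)x\|\le\|b\|'\|x\|$.
\medskip

Step 1. {\it For $a,b\in V'$, the series $R_x(z)a(w)b$ lies in $V((z))((w))$, and one has $R_x(z)a(w)b\sim a(w)R_x(z)b$.} The first claim holds because $\|a_{(n)}b\|'\to0$. By \eqref{eq-cov} and Lemma \ref{lem-assoc},
$$
a(w)R_x(z)b=e^{zT}a(w-z)b(-z)x\ \sim\ e^{zT}Y(a(w)b,-z)x=R_x(z)a(w)b.
$$

Step 2. {\it A field $\varphi$ lies in $\Fmax$ and has state $x$ if and only if it agrees with $R_x$ on $V_\calF$. It then agrees with $R_x$ on $V'$ and is pointwise local with all fields from $\Fmin$.}

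Let $\varphi\in\Fmax$ have state $x$. It agrees with $R_x$ on $\vac$. If it does so on $b\in V_\calF$, then for $a\in\calF$ Step 1 gives
$$
\varphi(z)a(w)b\sim a(w)\varphi(z)b=a(w)R_x(z)b\sim R_x(z)a(w)b.
$$
The two ends are equal by Lemma \ref{lem-cancel}. So $\varphi=R_x$ on $V_\calF$.

Conversely, let $\varphi=R_x$ on $V_\calF$. By Theorem \ref{theor-ext}(iv), the same holds on $V'$. By Step 1, $\varphi$ is local with every field from $\Fmin$ on the dense set $V'$, hence on $V$. Also $\varphi(z)\vac=e^{zT}x$. Finally, for $b\in V'$ the field $\partial_z^{(n)}b(z)=b(z)_{(-n-1)}I_V$ has state $T^{(n)}b$, so that $Y(e^{uT}b,z)=b(z+u)$. Therefore
$$
\varphi(z+u)e^{uT}b=e^{(z+u)T}Y(e^{uT}b,-z-u)x=e^{(z+u)T}b(-z)x=e^{uT}\varphi(z)b,
$$
and $\varphi$ is covariant.
\medskip

Step 3. {\it Proof of (i) and (ii).} By Step 2, $x\in D$ exactly when $R_x$ is bounded on $V_\calF$ for the norm of $V$. This is (i). In the situation of (ii), $x_k(z)b=R_{x_k}(z)b\to R_x(z)b$ for $b\in V_\calF$. Hence $R_x$ is bounded, and the convergence extends to $V$ by density.
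\medskip

Step 4. {\it Proof of (iii).} Let $x,y,c\in D$. Suppose that $c$ commutes with $y$, and that $c(z)$ is pointwise local with $x(z)$. Then
\begin{equation}\label{eq-key}
\begin{split}
x(z-w)y(-w)c&=x(z-w)e^{-wT}c(w)y\\
&=e^{-wT}x(z)c(w)y\ \sim\ e^{-wT}c(w)x(z)y.
\end{split}
\end{equation}
By Step 2, this applies to every $c\in V'$. The first series lies in $V[[z^{\pm1}]]((w))$ and the last in $V((w))((z))$, so they have the same norm by Lemma \ref{lem-cancel}. It follows that $\|R_{x_{(n)}y}(w)c\|\le\|x\|'\|y\|'\|c\|$. Thus $x_{(n)}y\in D$ and $\|x_{(n)}y\|'\le\|x\|'\|y\|'$. Now \eqref{eq-key} is the required relation for $v=c\in V'$, and it extends to $V$ by density.
\medskip

Step 5. {\it Proof of (iv).} By Lemma \ref{lem-vacuum}, $x$ and $y$ commute if and only if their fields are local on $\vac$. We show that they are then local on every $b\in V'$. By \eqref{eq-cov},
$$
[x(z)y(w),b(u)]\vac=x(z)[y(w),b(u)]\vac+e^{wT}[x(z-w),b(u-w)]y.
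$$
The substitution $(z,u)\mapsto(z-w,u-w)$ preserves norms and commutes with multiplication by $z-u$. So, by Step 2, the right hand side multiplied by $G^M$ tends to zero as $M\to\infty$, where $G=(z-u)(w-u)$. The same holds with $x(z)$ and $y(w)$ interchanged. Putting $Q=(z-w)^N[x(z),y(w)]$, we get
$$
G^MQ\,b(u)\vac-G^Mb(u)Q\vac\to0\quad\text{as }M\to\infty.
$$
The coefficient of $u^0$ in the first term is $z^Mw^MQb$. Hence $\|Qb\|\le\|b\|'\,\|Q\vac\|$, which tends to zero as $N\to\infty$. This proves the first assertion.

If the fields are pointwise local, then Lemma \ref{lem-assoc} and (iii) give, for $v\in V$,
$$
\sum_n\bigl(x(\cdot)_{(n)}y(\cdot)\bigr)(-w)v\;z^{-n-1}\ \sim\ Y(x(z)y,-w)v.
$$
The left hand side lies in $V((w))((z))$ by Lemma \ref{lem-point}. So does the right hand side, for arbitrary $x,y\in D$, by (ii) applied to the sequence $x_{(n)}y\to0$. Thus the two sides are equal. The criterion for mutual locality now follows from Lemma \ref{lem-point}.
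\medskip

Step 6. {\it Proof of (v).} The first assertion follows from (iv). Suppose that $c\in D$ commutes with $x$ and $y$. By (iv), relation \eqref{eq-key} holds, and together with (iii) it gives $Y(x(z)y,-w)c\sim e^{-wT}c(w)x(z)y$. Both sides lie in $V((w))((z))$, so they are equal. This means that $c$ commutes with every $x_{(n)}y$.

Therefore, for any $S\subset D$, the set $S^c$ of states commuting with all elements of $S$ is a closed subalgebra containing $V'$. If $S\subset S^c$, then $S\subset S^{cc}\subset S^c=S^{ccc}$, so $S^{cc}$ is the required commuting subalgebra.
\end{proof}

\subsection{Uniqueness and admissibility}

In the rest of the paper $K$ is a complete field with a nontrivial valuation, and $\pi\in K$ satisfies $0<|\pi|<1$. The structure $\Fmin$ is {\it admissible} if $\|a\|'\le C\|a\|$ on $V'$ for some constant $C$. In this case $V'=V$. Otherwise, rescaling gives states $a_k\in V'$ with
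\begin{equation}\label{eq-null}
|\pi|\le\|a_k\|'\le1,\qquad\|a_k\|\to0.
\end{equation}

\begin{lem}\label{lem-count}
Let $\calF$ have fewer than $2^{\aleph_0}$ elements. Suppose that there is a pointwise null sequence each of whose sums lies in some vertex structure (resp.\ pointwise vertex structure). Then there are at least $2^{\aleph_0}$ such structures.
\end{lem}

\begin{proof}
Let $\kappa=\max\{|\calF|,\aleph_0\}<2^{\aleph_0}$. The smallest structure containing a sum $\varphi_\lambda$ is the closed span of the iterated products of $\varphi_\lambda$, $I_V$ and fields from $\calF$. It has type at most $\kappa$, and so it contains at most $\kappa$ of the $2^{\aleph_0}$ sums given by Lemma \ref{lem-linfty}.
\end{proof}

\begin{theor}\label{theor-unique}
Let $\calF$ have fewer than $2^{\aleph_0}$ elements. The following properties are equivalent:
\begin{itemize}
\item[(a)] $\Fmin$ is admissible;
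\item[(b)] $fs:\Fmax\to V$ is bijective;
\item[(c)] translations are bounded and $\Fmin=\Fmax$;
\item[(d)] translations are bounded and the pointwise vertex structure is unique;
\item[(e)] translations are bounded and there are fewer than $2^{\aleph_0}$ pointwise vertex structures.
\end{itemize}
\end{theor}

\begin{proof}
If (a) holds, then $V'=V$, and Theorem \ref{theor-ext}(ii) gives (b) and $\Fmin=\Fmax$. Since $T^{(n)}v=v_{(-n-1)}\vac$, translations are bounded, so (c) holds too. If (b) holds, then $Y$ is bounded by the open mapping theorem, which gives (a). The implications (c)$\Longrightarrow$(d)$\Longrightarrow$(e) are clear.

Suppose that translations are bounded and (a) fails. Take $a_k$ as in \eqref{eq-null}. By Theorem \ref{theor-class}(ii), the sequence $a_k(z)$ is pointwise null, and its sums are the fields $x(z)\in\Fmax$ with $x=\sum_k\lambda_ka_k$. Each $a_k$ commutes with such an $x$, so that
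$$
x(z)x=\sum_k\lambda_ka_k(z)x=\sum_k\lambda_ke^{zT}x(-z)a_k=e^{zT}x(-z)x.
$$
By Theorem \ref{theor-class}(v), $x(z)$ lies in a pointwise vertex structure. Lemma \ref{lem-count} shows that (e) fails.
\end{proof}

In the commutative case, neither pointwise locality nor a condition on translations is needed.

\begin{cor}\label{cor-comm}
Let $\calF$ have fewer than $2^{\aleph_0}$ elements, and let $[a(z),b(w)]=0$ for all $a,b\in\calF$. Then the vertex structure is unique if $\Fmin$ is admissible, and there are at least $2^{\aleph_0}$ vertex structures otherwise.
\end{cor}

\begin{proof}
The first assertion is contained in the theorem. All coefficients of the fields from $\Fmin$ commute with each other, so $a(z)b=b_{(-1)}e^{zT}a$ for $a,b\in V'$. It follows that $\Fmin\subset\End(V)[[z]]$, and that the fields $a_k(z)$ given by \eqref{eq-null} form a pointwise null sequence. Each sum $\varphi$ lies in $\End(V)[[z]]$, so it is a creative field. It is covariant, and its coefficients commute with each other and with those of $\calF$. Now apply Theorem \ref{theor-ext}(i) to $\calF\cup\{\varphi\}$, and then Lemma \ref{lem-count}.
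\end{proof}

\subsection{Graded vertex $K$-algebras}

We call the data {\it graded} if $V_\calF=\bigoplus_dV_d$, with $d\in\frac12\bfZ_{\ge0}$, $\dim V_d<\infty$ and $\vac\in V_0$, and if each $a\in\calF$ has a weight $e$ such that
$$
a_{(n)}V_d\subset V_{d+e-n-1}\quad\text{for all }d\text{ and }n.
$$
By \eqref{eq-iterate} and induction, the same inclusion holds for every $a\in V_e$. Let $P_d:V_\calF\to V_d$ be the projections, with $P_d=0$ for $d<0$.

\begin{theor}\label{theor-largest}
Let the data be graded and let translations be bounded. Suppose that the $P_d$ extend to bounded operators on $V$ whose kernels have zero intersection. Then:
\begin{itemize}
\item[(i)] $\Fmax$ is a pointwise vertex structure, and hence the largest one;
\item[(ii)] if $C=\sup_d\|P_d\|$ is finite, then
$$
D=\{x\in V\mid\sup\nolimits_d\|P_dx\|'<\infty\},\qquad V'=\{x\in V\mid\|P_dx\|'\to0\},
$$
and for $x\in D$ and $v\in V$ one has $\|P_dx\|'\le C^2\|x\|'$ and $x(z)v=\sum_dY(P_dx,z)v$.
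\end{itemize}
\end{theor}

\begin{proof}
(i) For $x,y\in V$, put
$$
B_{m,n}(x,y)=\sum_{d+e=m+n+1}(P_dx)_{(n)}P_ey.
$$
The sum is finite, so $B_{m,n}$ is jointly continuous. For $a,b\in V_\calF$ it equals $P_m(a_{(n)}b)$.

Let $x,y\in D$, and choose $a_k\to x$ and $b_l\to y$ with $a_k,b_l\in V_\calF$. By Theorem \ref{theor-class}(i), one has $x(z)b_l=e^{zT}b_l(-z)x=\lim_ka_k(z)b_l$ and $e^{zT}y(-z)a_k=a_k(z)y$. Hence
$$
x(z)y=\lim_l\lim_ka_k(z)b_l,\qquad e^{zT}y(-z)x=\lim_k\lim_la_k(z)b_l.
$$
In both series, $P_m$ sends the coefficient of $z^{-n-1}$ to $B_{m,n}(x,y)$. So $x$ and $y$ commute, and Theorem \ref{theor-class}(v) applies.

(ii) The partial sums of $\sum_dP_d$ have norm at most $C$, so $x=\sum_dP_dx$ for all $x\in V$. If $x\in D$, the proof of (i) gives $(P_dx)_{(n)}P_ev=P_{d+e-n-1}(x_{(n)}P_ev)$. Hence $\|P_dx\|'\le C^2\|x\|'$. Conversely, if the numbers $\|P_dx\|'$ are bounded, then Theorem \ref{theor-class}(ii), applied to the partial sums, gives $x\in D$ and the formula for $x(z)v$. Finally, the vectors with $\|P_dx\|'\to0$ form the closure of $V_\calF$ in $(D,\|\ \|')$, and this closure is $V'$.
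\end{proof}

We return to locality in the operator norm. For graded data, let $\rho_d$ be the norm of the restriction of $Y$ to $V_d$, i.e., the least constant with $\|a\|'\le\rho_d\|a\|$ on $V_d$. The next theorem needs no hypothesis on the projections or on the translations.

\begin{theor}\label{theor-growth}
Let the data be graded. If $\Fmin=\Floc$, then $\limsup_d\rho_d^{1/d}\le1$. More precisely, if this upper limit exceeds $1$, then $\Floc$ contains a subspace isomorphic to $\ell^\infty$.
\end{theor}

\begin{proof}
By Theorem \ref{theor-ext}(iv), $\Fmin$ has countable type. By Lemma \ref{lem-linfty}, it is therefore enough to find a pointwise null sequence whose sums lie in $\Floc$.

Choose $r>1$ such that $\rho_dr^{-d}$ is unbounded. There are weights $d_k$ with $\rho_{d_k}\to\infty$ and
$$
\rho_d\le r^{d-d_k}\rho_{d_k}\quad\text{for all }d\le d_k.
$$
Take $a_k\in V_{d_k}$ with $|\pi|\le\|a_k\|'\le1$ and $\|a_k\|\le2/\rho_{d_k}$. If $b\in V_e$ and $n\ge e$, then $b_{(n)}a_k$ has weight $d_k+e-n-1<d_k$, and so
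\begin{equation}\label{eq-equi}
\|b_{(n)}a_k\|'\le r^{e-n-1}\rho_{d_k}\|b\|'\|a_k\|\le2\|b\|'r^{e-n-1}.
\end{equation}
This bound does not depend on $k$.

By \eqref{eq-skewmodes},
$$
(a_k)_{(m)}b=-\sum_{j\ge0}(-1)^{m+j}T^{(j)}(b_{(m+j)}a_k).
$$
Each term tends to zero as $k\to\infty$. Since $\|T^{(j)}c\|\le\|c\|'\,\|\vac\|$ for $c\in V'$, the terms with $m+j\ge e$ have norm at most $C_br^{-m-j}$, where $C_b$ depends only on $b$. Hence $(a_k)_{(m)}b$ tends to zero as $k\to\infty$ for fixed $m$, and also as $m\to+\infty$ uniformly in $k$. Both statements extend to all $b\in V$ by density.

Thus the sequence $a_k(z)$ is pointwise null, and its sums $\varphi_\lambda$ are fields. They are creative and covariant because the $a_k(z)$ are. By Lemma \ref{lem-point} and \eqref{eq-equi}, for $b\in V_e$ and $N\ge e$,
$$
\|(z-w)^N[b(z),\varphi_\lambda(w)]\|\le2\|\lambda\|\,\|b\|'r^{e-N-1}.
$$
So $\varphi_\lambda\in\Floc$.
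\end{proof}

\subsection{Examples}\label{subsec-exams}

\begin{exam}
{\it The restriction on the cardinality of $\calF$ is optimal.} In [K, Example 3.1.4], $V=\bfQ_p\{x\}$, $T=0$, and the structure consists of all bounded operators that are diagonal in the basis $x^n$. It is not admissible. Take this structure, which has $2^{\aleph_0}$ elements, as $\calF$. Covariant fields are constant, and an operator commuting with $\calF$ is diagonal. Hence $\Fmin=\Fmax$.
\end{exam}

\begin{exam}
{\it There may be no largest structure.} We use the shift of Rolewicz [R]; see [MK] for non-Archimedean shifts and [DGH] for commutants of cyclic operators on Hilbert space. Let $V$ be the space of null sequences in $K^2$, and put
$$
S(v_0,v_1,\ldots)=\pi^{-1}(v_1,v_2,\ldots),\qquad U(v_0,v_1,\ldots)=\pi(0,v_0,v_1,\ldots).
$$
Let $u_k$ run through the standard basis of $V$, taking each value infinitely often. Choose increasing $n_k\ge0$ with $n_{k+1}-n_k\to\infty$ and $S^{n_{k+1}-n_k}u_k=0$, and put $\vac=\sum_kU^{n_k}u_k$. Then $\|S^{n_k}\vac-u_k\|\le|\pi|^{n_{k+1}-n_k}$. So $\calF=\{S\}$ satisfies (E.1)--(E.4), with $T^{(n)}=0$ for $n\ge1$.

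Every $2\times2$ matrix acts on $V$ and commutes with $S$, so it lies in a vertex structure. But two matrices that do not commute are not pointwise local. Thus (A.1) fails, even in its pointwise form.
\end{exam}

\begin{exam}
{\it The free boson $B^t_K$ of {\rm[K, \S3.6]}, over a $p$-adic field, has at least $2^{\aleph_0}$ vertex structures.} Its translations are bounded, since the $T^{(n)}$ preserve $\bfZ[y_1,y_2,\ldots]$. The fields $\partial_z^{(p^k-1)}b(z)$ considered there have norm one and states $p^ky_{p^k}\to0$. As in the proof of Theorem \ref{theor-unique}, each sum of this sequence is pointwise local with $b(z)$ and with itself. The coefficients of these commutators are scalars, so pointwise locality amounts to mutual locality. Theorem \ref{theor-ext}(i) and Lemma \ref{lem-count} now apply.
\end{exam}

\medskip
\centerline{\it Completions of the $\beta\gamma$-system}
\medskip

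Let $K$ have characteristic zero, and let $A=K[\xi_i,\eta_i]_{i\ge1}$, where $\xi_i$ and $\eta_i$ have weight $i-\frac12$. Put $\vac=1$, $T=\sum_ii(\xi_{i+1}\partial_{\xi_i}+\eta_{i+1}\partial_{\eta_i})$ and $\calF=\{\beta,\gamma\}$, where
$$
\beta(z)=\sum_{i\ge1}(\eta_iz^{i-1}+\partial_{\xi_i}z^{-i}),\qquad
\gamma(z)=\sum_{i\ge1}(\xi_iz^{i-1}-\partial_{\eta_i}z^{-i}).
$$
Each of these fields commutes with itself, and $[\beta(z),\gamma(w)]=\delta(z-w)$. The operator $e^{zT}$ is the substitution $\xi_j\mapsto\sum_{i\ge j}\binom{i-1}{j-1}\xi_iz^{i-j}$, and likewise for $\eta_j$.

For a monomial $\mu$, let $\ell(\mu)$ be its degree, let $\mu!$ be the product of the factorials of its exponents, and put $e_\mu=\mu/\mu!$. The {\it indices} of $\mu$ are the subscripts of its $\ell(\mu)$ factors. One has $e_\mu e_\nu\in\bfZ e_{\mu\nu}$, and an integral linear substitution takes $e_\mu$ to an integral combination of the $e_\nu$ of the same degree.

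Fix $R\ge2$ such that $|k!|^{-1}\le(R/2)^k$ for all $k$. Let $g$ be a function on monomials with $g(1)=0$ that increases by $0$ or $1$ under multiplication by a variable. For $v=\sum c_\mu e_\mu$, put
$$
\|v\|=\sup_\mu|c_\mu|R^{\ell(\mu)-g(\mu)},\qquad\|v\|_*=\sup_\mu|c_\mu|R^{\ell(\mu)}.
$$
Let $V$ be the completion of $A$ for $\|\ \|$; on $V$ the value $\|v\|_*$ may be infinite. Multiplication by $e_\nu$ has norm at most $R^{\ell(\nu)}$, and the partial derivatives have norm at most one. So $T$ is bounded, and we get graded data satisfying (E.1)--(E.4), with $V_\calF=A$ and $\|P_d\|\le1$.

\begin{lem}\label{lem-bg}
(i) For $v\in A$ one has $\|v\|'\le\|v\|_*$. Equality holds if $\|(e^{zT}v)b\|\ge\|v\|_*\|b\|$ for some nonzero $b\in A$.

(ii) Suppose that, for each $M$, the function $g$ is bounded on the monomials with indices at most $M$. If $v\in V$ and both $\|\partial_{\xi_i}v\|_*$ and $\|\partial_{\eta_i}v\|_*$ tend to zero as $i\to\infty$, then $v\in V'$.
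\end{lem}

\begin{proof}
(i) The field of a monomial is a normally ordered product of divided derivatives of $\beta$ and $\gamma$. Splitting each factor into its creation and annihilation parts gives
$$
Y(e_\mu,z)=\sum_{\nu\tau=\mu}(e^{zT}e_\nu)\,\frac{\Delta_\tau(z)}{\tau!}.
$$
Here the coefficients of $\Delta_\tau(z)$ are integral polynomials in the partial derivatives, and $\Delta_1=I_V$. The term with $\tau=1$ has norm at most $R^{\ell(\mu)}$, and the others at most $R^{\ell(\mu)}/2$. So $\|v\|'\le\|v\|_*$, and $v(z)$ differs from multiplication by $e^{zT}v$ by at most $\|v\|_*/2$. This gives (i).

(ii) Given $\varepsilon>0$, there is $M$ such that $|c_\mu|R^{\ell(\mu)}\le\varepsilon$ whenever $\mu$ has an index greater than $M$. On the remaining monomials $g$ is bounded, so the same inequality holds for all but finitely many of them. By (i), $\sum c_\mu e_\mu$ converges for $\|\ \|'$.
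\end{proof}

\begin{prop}\label{prop-sharp}
Each of the following can be achieved by a choice of $g$ for which $\Fmin$ is not admissible:
\begin{itemize}
\item[(i)] translations are bounded, $\Fmin=\Floc$, and $\rho_d\ge\sigma_d$ for all large $d$, where $\sigma_d=e^{o(d)}$ is prescribed;
\item[(ii)] translations are bounded, there are at least $2^{\aleph_0}$ vertex structures, and $\rho_d\le\sigma_d$ for all large $d$, where $\sigma_d\to\infty$ is prescribed;
\item[(iii)] $\Fmin=\Fmax$.
\end{itemize}
\end{prop}

By (i), the bound in Theorem \ref{theor-growth} is optimal, and a non-admissible vertex structure can be unique. By (ii), no growth condition weaker than boundedness of $\rho_d$ implies uniqueness. By (iii), Theorem \ref{theor-unique} needs the condition on translations.

\begin{proof}
In each case $g$ is unbounded, and we show that $\|\ \|'=\|\ \|_*$ on $A$. Then $\|e_\mu\|'/\|e_\mu\|=R^{g(\mu)}$, so $\Fmin$ is not admissible.
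\medskip

(i) Choose integers $s_d\ge\max\{1,\log_R\sigma_d\}$ with $s_d\to\infty$ and $s_d=o(d)$, and put
$$
f(k)=\max\bigl\{1,\lfloor\inf\{d/s_d\mid s_d\ge k\}\rfloor\bigr\}.
$$
The function $f$ is nondecreasing and unbounded, and $s_df(s_d)\le d$ for large $d$. Let $g(\mu)$ be the largest $k\ge0$ such that at least $k$ indices of $\mu$ are greater than or equal to $f(k)$. The operators $T^{(n)}$ preserve the degree and only raise indices, so $\|T^{(n)}\|\le1$.

Let $v\in A$ involve only indices at most $M$, where $M\ge f(1)$. Let $k$ be maximal with $f(k)\le M$, and put $\nu=\xi_{M+1}^k$. For every $\mu$ with indices at most $M$, one has $g(\mu)\le g(\mu\nu)=k$ and $e_\mu e_\nu=e_{\mu\nu}$. Hence $\|e_\nu\|=1$ and $\|ve_\nu\|=\|v\|_*$, and Lemma \ref{lem-bg}(i) gives $\|v\|'=\|v\|_*$. For large $d$, some monomial $\xi_{f(s_d)}^{s_d}\xi_1^m$ has weight $d$, so $\rho_d\ge R^{s_d}\ge\sigma_d$.

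Let $v$ be the state of a field from $\Floc$. By Theorem \ref{theor-class}(iv), $\|\partial_{\xi_i}v\|'$ and $\|\partial_{\eta_i}v\|'$ tend to zero. By Theorem \ref{theor-largest}(ii), $\|\ \|_*\le\|\ \|'$ on $D$. So $v\in V'$ by Lemma \ref{lem-bg}(ii).
\medskip

(ii) Let $g(\mu)=h(\ell(\mu))$, where $h(0)=0$, and $h$ is unbounded, has steps $0$ or $1$, and is constant on arbitrarily long intervals. Take $h$ to grow so slowly that $R^{h(2d)}\le\sigma_d$ for large $d$. Then $\|T^{(n)}\|\le1$ and $\rho_d\le R^{h(2d)}$.

Let $v\in A$ involve only indices at most $M$, and choose $L$ such that $h$ is constant on $[L,L+\deg v]$. Lemma \ref{lem-bg}(i) with $b=\xi_{M+1}^L$ gives $\|v\|'=\|v\|_*$. So suitable multiples $a_k$ of $\xi_1^k$ satisfy \eqref{eq-null}. By Theorem \ref{theor-class}(ii), the sequence $a_k(z)$ is pointwise null and its sums lie in $\Fmax$. The relations
$$
[a_k(z),a_l(w)]=0,\qquad[\gamma(z),a_k(w)]=0,\qquad(z-w)[\beta(z),a_k(w)]=0
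$$
pass to the sums. It remains to apply Theorem \ref{theor-ext}(i) and Lemma \ref{lem-count}.
\medskip

(iii) Let $g(\mu)$ be the number of distinct powers of $2$ among the indices of $\mu$. We claim that
\begin{equation}\label{eq-spread}
\sup\nolimits_n\|T^{(n)}v\|\ge\|v\|_*\quad\text{for all }v\in V.
\end{equation}
Since $T^{(n)}P_d=P_{d+n}T^{(n)}$, we may assume that $v\in A$, with indices at most $M$. Choose $L$ so that $L+1,\ldots,L+M$ include no power of $2$. In $e^{zT}v$, set all variables with other indices equal to zero. The result is a polynomial in $z$. Its value $v_1$ at $z=1$ is obtained from $v$ by the linear substitution with matrix $\bigl(\binom{L+i-1}{j-1}\bigr)_{1\le i,j\le M}$. This integral matrix has determinant one, so $\|v_1\|_*=\|v\|_*$. As $g$ vanishes on the monomials of $v_1$, we have $\|v_1\|=\|v\|_*$, and \eqref{eq-spread} follows.

By \eqref{eq-spread} and Lemma \ref{lem-bg}(i) with $b=1$, one has $\|\ \|'=\|\ \|_*$ on $A$. Let $\varphi\in\Fmax$ have state $v$. By Lemmas \ref{lem-cov} and \ref{lem-point},
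$$
e^{zT}\partial_{\xi_i}v=(\beta_{(i-1)}\varphi)(z)\vac\to0\quad\text{as }i\to\infty,
$$
and similarly for $\partial_{\eta_i}v$. Now \eqref{eq-spread} and Lemma \ref{lem-bg}(ii) give $v\in V'$. Hence $\varphi\in\Fmin$, by Theorem \ref{theor-ext}(ii).
\end{proof}

\end{document}
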